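\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{alg}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\Sem}[1]{\llbracket #1\rrbracket}
\newcommand{\TIME}{\mathsf{TIME}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\dK}{d_{\mathsf K}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\Req}{\mathsf{Req}}
\newcommand{\Fwd}{\mathsf{Fwd}}
\newcommand{\Back}{\mathsf{Back}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\Gate}{\mathsf{Gate}}

\title{Approximating Behavioural Distances in Subquadratic Time}
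\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Behavioural equivalences of finite systems can be computed in quasi-linear time by partition refinement, whereas algorithms for behavioural distances work on pairs of states. We determine how much accuracy must be given up to close this gap. For the standard threshold-based distances, including L\'evy-Prokhorov behavioural distance on labelled Markov chains, we give a quasi-linear algorithm that approximates the distance in a system of size~$N$ within a factor of~$N$ and extracts distinguishing formulae of linear dag size. The exponent of this factor is optimal: for every $\gamma<1$, approximation within a factor of $N^\gamma$ requires time $N^{2-\gamma-o(1)}$ on deterministic random access machines. Undiscounted Kantorovich distance on labelled Markov chains is much less approximable. Telling distance~$1$ from distance at most $2^{-N/14}$ already requires time $N^2/\polylog N$, so no truly subquadratic algorithm does substantially better than a bisimilarity check. The lower bounds use no complexity hypothesis. Finally, we show for arbitrary functors and modalities that a slack factor of~$C$ reduces the quadratic bound on the modal rank of distinguishing formulae by a factor of order~$\sqrt C$, down to linear.
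\end{abstract}

\section{Introduction}

States of a quantitative system are rarely exactly bisimilar, and behavioural distances measure by how much they fail to be~\cite{GJS90,DGJP04,BW05}. This robustness has so far come at a price. Bisimilarity, and even formulae witnessing its failure, can be computed in quasi-linear time by partition refinement~\cite{VF10,WMS22}. Algorithms for distances explore pairs of states and take at least quadratic time. Forster et al.~\cite{FSWKN26} extract distinguishing formulae in polynomial time for \emph{threshold-based} distances, whose prototype is the L\'evy-Prokhorov behavioural distance, or $\eps$-distance, of Markov chains~\cite{DLT08,DS26}. They expect that the quasi-linear bounds do not carry over to distances.

In the present work, we confirm this expectation and determine what can still be achieved in quasi-linear time. Since a distance is a number, the relevant question is one of approximation. Hardness of simulation preorders does not answer it. For a symmetric distance, being zero is decidable in quasi-linear time, and the triangle inequality limits the direct reductions to a gap of~$3$ (Remark~\ref{rem:triangle}). A quasi-linear algorithm with a small constant approximation factor therefore seemed possible.

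We write $N$ for the number of states plus the number of transitions. Our results are the following.
\begin{enumerate}[wide]
\item Partition refinement does generalize, at the cost of a factor~$N$. Given a labelled Markov chain or a fuzzy transition system and a threshold~$\eps$, we compute a partition of the states in time $O(N\log^2N)$. States in the same block have distance at most~$N\eps$. States in different blocks receive an $\eps$-distinguishing formula of linear dag size (Theorem~\ref{thm:alg}).
\item The factor~$N$ is essentially optimal. For every $\gamma\in[0,1)$, approximating these distances within a factor of $N^\gamma$ requires deterministic time $N^{2-\gamma-o(1)}$, unconditionally (Theorem~\ref{thm:threshold}). Thus the best factor attainable in quasi-linear time is $N^{1-o(1)}$, and every subpolynomial factor needs almost quadratic time.
\item For undiscounted Kantorovich distance on labelled Markov chains with probabilities in $\{\frac12,1\}$, the best factor attainable in truly subquadratic deterministic time is $2^{\Theta(N)}$. A bisimilarity check attains it. Moreover, no truly subquadratic deterministic algorithm achieves a constant additive error below~$\frac12$ (Theorem~\ref{thm:kant}, Proposition~\ref{prop:kant-upper}).
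\item For every functor and every set of modalities, states at distance above $C\eps$ in a coalgebra with~$n$ states have an $\eps$-distinguishing formula of modal rank $O(n^2/\sqrt C+n)$ (Theorem~\ref{thm:rank}).
\end{enumerate}
The lower bounds get around the triangle inequality by playing one hard game repeatedly, each time from a different place in the state space. In the threshold-based case, each win moves two states one step further apart along a line. In the Kantorovich case, each win prevents two runs from merging.

\subsubsection*{Related Work}
Our algorithm uses the smaller-half technique of Hopcroft~\cite{Hop71}, as in Markov chain lumping~\cite{VF10}, and builds formulae during refinement as do Wi{\ss}mann et al.~\cite{WMS22}. Kiefer and Tang~\cite{KT21} use approximate partition refinement to minimize perturbed Markov chains. We know of no earlier quasi-linear algorithm with a polynomial approximation factor for L\'evy-Prokhorov behavioural distance. Kantorovich distance on state-labelled Markov chains is computable in polynomial time and is P-hard~\cite{CBW12}; P-hardness yields no concrete exponent.

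The closest lower bound is due to Groote and Martens~\cite{GM24}. They show that simulation needs almost quadratic time under the strong exponential time hypothesis, which has lost its support with the recently reported refutation of the exponential time hypothesis (see~\cite{MIT26}). The triangle inequality is known as an obstacle to hardness of approximation from work on nearest neighbour search~\cite{Rub18}.

Deriving unconditional polynomial lower bounds from alternation~\cite{CKS81} and time hierarchy goes back to Adachi, Iwata, and Kasai~\cite{AIK84}. Swernofsky and Wehar~\cite{SW15} apply the method to products of automata, and recent work treats pushdown reachability on Turing machines~\cite{BM26} and Weisfeiler-Leman equivalence~\cite{OAI26}. To cover random access, we use the simulation of random access machines by cyclic circuits due to Heath, Kolesnikov, and Ostrovsky~\cite{HKO23,Hea23}. We need a version with local wiring, which we prove in the appendix. It serves only as a source of hard games, and its main ideas are theirs.

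\section{Preliminaries}

We recall the distances under study and fix the machine model.

\paragraph*{Threshold-based distances}
Following~\cite{FSWKN26}, let $F$ be a set functor and $\Lambda$ a set of \emph{modalities}, i.e.\ natural families of monotone maps $\lambda\colon 2^X\to[0,1]^{FX}$. The \emph{dual} of~$\lambda$ is given by $\overline\lambda(A)(a)=1-\lambda(X\setminus A)(a)$. Let $\xi\colon X\to FX$ be a finite coalgebra. A symmetric relation~$R$ on~$X$ is an \emph{$\eps$-bisimulation} if all $(x,y)\in R$ satisfy
\begin{equation}\label{eq:test}
\lambda(R[A])(\xi(y))\ge\lambda(A)(\xi(x))-\eps\qquad\text{for all $\lambda\in\Lambda$, $A\subseteq X$.}
\end{equation}
The same inequalities then hold for the duals. The distance $d(x,y)$ is the least~$\eps$ such that some $\eps$-bisimulation contains $(x,y)$.

Formulae are built from $\top,\bot,\land,\lor$ and operators $\lambda_q$, where $q\in[0,1]$ and~$\lambda$ is a modality in~$\Lambda$ or the dual of one. The set $\Sem\phi_\eps$ of states satisfying~$\phi$ \emph{up to~$\eps$} is defined by the usual Boolean clauses and
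\[
\Sem{\lambda_q\phi}_\eps=\{x\mid\lambda(\Sem\phi_\eps)(\xi(x))\ge q-\eps\}.
\]
It grows with~$\eps$. A formula~$\phi$ is \emph{$\eps$-distinguishing} for $(x,y)$ if $x\in\Sem\phi_0$ and $y\notin\Sem\phi_\eps$. Such a formula exists iff $d(x,y)>\eps$ \cite[Section~5]{FSWKN26}.

\paragraph*{Weighted systems}
A \emph{weighted system} over a finite alphabet assigns a weight $\xi_\sigma(x,y)\in[0,1]$ to each letter~$\sigma$ and pair of states. Triples of nonzero weight are \emph{transitions}. There is one modality~$\lambda^\sigma$ per letter, and we write $\xi_\sigma(x,A)$ for $\lambda^\sigma(A)(\xi(x))$. We consider two cases.
\begin{itemize}
\item In a \emph{labelled Markov chain}, $\xi_\sigma(x,A)=\sum_{y\in A}\xi_\sigma(x,y)\le1$. Then~$d$ is L\'evy-Prokhorov behavioural distance.
\item In a \emph{fuzzy transition system}, $\xi_\sigma(x,A)=\max_{y\in A}\xi_\sigma(x,y)$, with $\max\emptyset=0$. Then~$d$ is Hausdorff behavioural distance. This includes metric transition systems~\cite{AFS09} with state values in $[0,1]$: give all transitions weight~$1$, and record the value of a state as the weight of a transition to a deadlock, under a separate letter.
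\end{itemize}
In both cases, if $A$ is the disjoint union of sets $B_i$, then
\begin{equation}\label{eq:blocks}
\xi_\sigma(x,A)-\xi_\sigma(y,A)\le\textstyle\sum_i|\xi_\sigma(x,B_i)-\xi_\sigma(y,B_i)|.
\end{equation}
Weights and thresholds are multiples of $2^{-w}$, where $w=O(\log N)$. An algorithm \emph{approximates}~$d$ \emph{within a factor of~$\alpha$} if, given a system and states $x,y$, it outputs~$v$ with $v\le d(x,y)\le\alpha v$.

\paragraph*{Kantorovich distance}
In a labelled Markov chain, complete each $\xi_\sigma(x,-)$ to a probability distribution by sending the missing mass to a new point~$\dagger$. Extend each $r\colon X\times X\to[0,1]$ by $r(\dagger,\dagger)=0$ and $r(x,\dagger)=r(\dagger,x)=1$. Put
\[
\Phi(r)(x,y)=\max_\sigma\min_\omega\textstyle\sum_{x',y'}\omega(x',y')\,r(x',y'),
\]
where $\omega$ ranges over the couplings of $\xi_\sigma(x,-)$ and $\xi_\sigma(y,-)$. The undiscounted \emph{Kantorovich distance}~$\dK$ is the least fixpoint of~$\Phi$~\cite{DGJP04,BW05}. In particular, $\Phi(r)\le r$ implies $\dK\le r$.

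\paragraph*{Machines}
Algorithms run on deterministic word RAMs with the usual arithmetic and logical instructions. On inputs of length~$n$, the word length is a machine-dependent constant multiple of $\lceil\log(n+2)\rceil$. We write $\TIME(t)$ for the class of languages decidable in $O(t)$ steps. For every rational $k>1$,
\begin{equation}\label{eq:hierarchy}
\TIME(n^k)\not\subseteq\TIME(n^k/\log^3n).
\end{equation}
This is the standard diagonalization (cf.~\cite{CR73}). A universal machine simulates one step of any fixed machine in $O(\log^2n)$ steps, using bitwise arithmetic and a binary trie for the memory. Let it read a padded machine description, simulate that machine on this input for $\Theta(n^k)$ of its own steps, and invert the answer. For each machine running in time $O(n^k/\log^3n)$, the simulation finishes once the padding is long enough.

\section{Partition Refinement up to $\eps$}

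Exact partition refinement splits a block whenever two of its states assign different weights to some block. We split only where the weights leave a sufficiently wide interval empty.

\begin{defn}
Let $K$ and $B$ be blocks of a partition of a weighted system. A \emph{gap} for $(K,\sigma,B)$ is a pair $l,h\in[0,1]$ with $h-l>\eps$ such that the sets
\[
K^-=\{x\in K\mid\xi_\sigma(x,B)\le l\},\qquad K^+=\{x\in K\mid\xi_\sigma(x,B)\ge h\}
\]
are nonempty and cover~$K$.
\end{defn}

The algorithm maintains for each block~$K$ a formula $\phi_K$ for~$K$ and a formula $\psi_K$ for its complement.

\begin{alg}[Refinement up to $\eps$]\label{alg:refine}
Start with the single block~$X$, and put $\phi_X=\top$, $\psi_X=\bot$. While some $(K,\sigma,B)$ has a gap $l,h$, proceed as follows.
\begin{enumerate}
\item Put $\chi^+=\lambda^\sigma_h\,\phi_B$ and $\chi^-=\overline{\lambda^\sigma}_{1-l}\,\psi_B$.
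\item Replace $K$ with $K^+$ and $K^-$.
\item Put $\phi_{K^\pm}=\phi_K\land\chi^\pm$ and $\psi_{K^\pm}=\psi_K\lor\chi^\mp$.
\end{enumerate}
\end{alg}

\begin{lem}\label{lem:refine}
Let $K$ be a block of the final partition and $x\in K$. If $y\in K$, then $d(x,y)\le N\eps$. If $y\notin K$, then $\phi_K$ is $\eps$-distinguishing for $(x,y)$.
\end{lem}
\begin{proof}
For the second claim, we show that all blocks~$K$ satisfy the invariant
\[
\Sem{\phi_K}_0=\Sem{\phi_K}_\eps=K,\qquad\Sem{\psi_K}_0=\Sem{\psi_K}_\eps=X\setminus K.
\]
Let $\delta\in\{0,\eps\}$. By the invariant for~$B$, a state~$x$ satisfies $\chi^+$ up to~$\delta$ iff $\xi_\sigma(x,B)\ge h-\delta$, and $\chi^-$ up to~$\delta$ iff $\xi_\sigma(x,B)\le l+\delta$. Since $h-l>\eps$, we have $\Sem{\chi^\pm}_\delta\cap K=K^\pm$. So the invariant is preserved.

For the first claim, let $t(K,\sigma,B)$ be the number of $\sigma$-transitions from~$K$ to~$B$. On~$K$, the map $\xi_\sigma(-,B)$ takes at most $t(K,\sigma,B)+1$ values. At termination, neighbouring values differ by at most~$\eps$, so any two differ by at most $t(K,\sigma,B)\,\eps$. Let~$R$ be the equivalence relation of the final partition. For $x,y\in K$ and $A\subseteq X$, the set $R[A]$ is a union of blocks containing~$A$. By~\eqref{eq:blocks},
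\[
\xi_\sigma(x,A)\le\xi_\sigma(x,R[A])\le\xi_\sigma(y,R[A])+\textstyle\sum_Bt(K,\sigma,B)\,\eps\le\xi_\sigma(y,R[A])+N\eps.
\]
Thus $R$ is an $N\eps$-bisimulation.
\end{proof}

In contrast to exact refinement, splitting a block may open new gaps for triples that have already been examined. The implementation has to detect these without rescanning.

\begin{lem}\label{lem:time}
Algorithm~\ref{alg:refine} can be implemented in time $O(N\log^2N)$.
\end{lem}
\begin{proof}
In a split, the larger part keeps the name of the block and the smaller part gets a fresh name. If~$x$ has a $\sigma$-transition into~$B$, then an \emph{entry} for $(x,\sigma,B)$ stores these transitions in a balanced tree, together with the value $\xi_\sigma(x,B)$. The \emph{list} of $(K,\sigma,B)$ holds the entries of the states in~$K$ in a balanced search tree ordered by value. Each subtree records its size, its extreme values, and the largest difference between neighbouring values. States of~$K$ that are absent from the list have value~$0$. Empty lists are not stored, and entries and lists are located through balanced dictionaries.

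With these data, we can find a gap for a given triple, and the sizes of its two sides, in time $O(\log N)$. A queue holds the lists that have been modified since they were last found to have no gap. An unmodified list cannot acquire a gap, because its block~$K$ can only have lost states of value~$0$.

Suppose that the smaller side $K'$ of a split has been enumerated. We move the entries of its states to the lists for~$K'$. We also move each transition ending in~$K'$ to the corresponding new entry and update the two affected values. This takes $O(1)$ tree operations per state of~$K'$ and per transition starting or ending in~$K'$. Each state is on the smaller side at most $\log N$ times, so there are $O(N\log N)$ such operations in total.

It remains to enumerate the smaller side. If it is~$K^+$, we read it off the list. Otherwise the list contains at least half of~$K$. Unless we have done so before, we then \emph{complete} the list by scanning~$K$ and inserting a dummy entry of value~$0$ for each absent state. Now~$K^-$ can be read off as well. A completed list stays complete, since we retain as a dummy any entry whose value drops to~$0$. Dummies are discarded when their state leaves~$K$. Each list is completed at most once, at a cost proportional to the number of ordinary entries inserted into it before, and each dummy is discarded at most once. So the total remains $O(N\log N)$ operations, each taking time $O(\log N)$.
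\end{proof}

\begin{thm}[Quasi-linear approximation]\label{thm:alg}
For labelled Markov chains and for fuzzy transition systems, the following hold.
\begin{enumerate}
\item Given $\eps$, one can compute in time $O(N\log^2N)$ a partition and a dag with at most $6|X|$ nodes such that states in the same block have distance at most $N\eps$, and the dag contains an $\eps$-distinguishing formula for each pair of states in different blocks.
\item The distance~$d$ can be approximated within a factor of~$N$ in time $O(N\log^3N)$.
\end{enumerate}
\end{thm}
\begin{proof}
There are fewer than $|X|$ splits, each adding six nodes, so the first claim follows from Lemmas~\ref{lem:refine} and~\ref{lem:time}.

For the second, note that $d(x,y)$ is a multiple of $2^{-w}$, since all values compared in~\eqref{eq:test} are. If the algorithm does not separate~$x$ and~$y$ for $\eps=0$, then $d(x,y)=0$. It never separates them for $\eps=1$. In the remaining case, binary search with~$w$ runs finds~$\eps$ such that it separates them for $\eps-2^{-w}$ but not for~$\eps$. Then $\eps\le d(x,y)\le N\eps$.
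\end{proof}

\section{Split Games}

Both lower bounds start from a game in which two tokens move on separate boards. Spoiler chooses letters, which both tokens see. Each token then tosses a coin, and Duplicator decides whether the two coins agree. Spoiler tries to make both tokens ready at once.

\begin{defn}
A \emph{split game} consists of disjoint finite sets $U$ and $V$, initial states $u_0\in U$ and $v_0\in V$, a set of \emph{ready} states, and, for every state~$s$ and all $\sigma,b\in\{0,1\}$, a successor $s^{\sigma,b}$ in the same set as~$s$. A pair in $U\times V$ is \emph{ready} if both its components are.
\begin{enumerate}
\item The game is \emph{safe} if some $S\subseteq U\times V$ contains $(u_0,v_0)$, contains no ready pair, and has the following property. For all $(u,v)\in S$ and~$\sigma$, there is $c\in\{0,1\}$ such that $(u^{\sigma,b},v^{\sigma,b\oplus c})\in S$ for both values of~$b$.
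\item The \emph{forcing set} is the least subset of $U\times V$ that contains all ready pairs, and contains $(u,v)$ whenever, for some~$\sigma$, it contains all four pairs $(u^{\sigma,b},v^{\sigma,b'})$. The game is \emph{forced} if the forcing set contains $(u_0,v_0)$.
\end{enumerate}
\end{defn}

A split game has $|U|\cdot|V|$ positions, which suffices to encode about as many steps of computation.

\begin{propn}\label{prop:split}
Let $k\in(1,2]$ be rational and $L\in\TIME(n^k)$. From a word~$z$ of length~$n$, one can compute in time $n\polylog n$ a split game with $|U|\le n\polylog n$ and $|V|\le n^{k-1}\polylog n$ that is forced if $z\in L$ and safe if $z\notin L$.
\end{propn}
\noindent The proof is in the appendix.

\begin{rem}[The triangle inequality]\label{rem:triangle}
The direct reduction to a behavioural distance lets each token finally move to a state that depends on whether it is ready, say to $x_1$ or $x_0$ and to $y_1$ or $y_0$, respectively. In a safe game, any combination other than $(x_1,y_1)$ may occur, so we need these three pairs to be at distance at most~$\eps$. But then
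\[
d(x_1,y_1)\le d(x_1,y_0)+d(y_0,x_0)+d(x_0,y_1)\le3\eps.
\]
One play of the game therefore yields a gap of at most~$3$.
\end{rem}

\section{Lower Bounds for Threshold-Based Distances}

We amplify the gap by arranging copies of the two boards along a line. Position~$0$ carries~$U$, and all other positions carry~$V$. Tokens at neighbouring positive positions can imitate each other. Only the link between positions~$0$ and~$1$ depends on the outcome of the game, and Spoiler can reuse a win there to separate the tokens further and further.

\begin{defn}\label{def:line}
Given a split game and a power of two $C\ge2$, we define a weighted system over the alphabet $\{0,1,\nxt,\out\}$. Its states are a deadlock $\mathsf{stop}$, the pairs $(0,u)$ for $u\in U$, and the pairs $(p,v)$ for $v\in V$ and $1\le p\le C$. Put $\iota_0=(0,u_0)$ and $\iota_p=(p,v_0)$ for $p\ge1$.
\begin{itemize}
\item Under $\sigma\in\{0,1\}$, the state $(p,s)$ moves to $(p,s^{\sigma,0})$ and $(p,s^{\sigma,1})$. In the Markov chain version, each has probability~$\frac12$, and these are added if the states coincide. In the fuzzy version, each has weight~$1$.
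\item Under $\nxt$, the state $(0,u)$ moves to $\iota_0$ if~$u$ is ready, and to $\iota_1$ otherwise. For $p\ge1$, the state $(p,v)$ moves to $\iota_{\min(p+1,C)}$ if~$v$ is ready, and to $\iota_p$ otherwise. These transitions have weight~$1$.
\item Under $\out$, the state $(p,s)$ moves to $\mathsf{stop}$ with weight $1-p/C$.
\end{itemize}
\end{defn}

The system has size $O(|U|+C|V|)$.

\begin{lem}[Gap amplification]\label{lem:gap}
In both versions, $d(\iota_0,\iota_1)\le1/C$ if the game is safe, and $d(\iota_0,\iota_1)=1$ if it is forced.
\end{lem}
\begin{proof}
\emph{Safe case.} Let~$S$ witness safety, and let~$R$ be the reflexive and symmetric closure of
\[
\{((0,u),(1,v))\mid(u,v)\in S\}\ \cup\ \{((p,v),(p+1,v))\mid v\in V,\ 1\le p<C\}.
\]
Then $(\iota_p,\iota_{p+1})\in R$ for all $0\le p<C$. We check~\eqref{eq:test} with $\eps=1/C$, for the displayed pairs and their converses.

Under the letters $0$ and $1$, the two successors on either side can be matched bijectively within~$R$. For pairs of the first kind we use the bit~$c$ from the definition of safety, and for pairs of the second kind we match equal coins. This gives~\eqref{eq:test} with no loss.

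Under $\nxt$, a pair of the first kind is not ready. It moves to $(\iota_0,\iota_1)$ if only~$u$ is ready, to $(\iota_1,\iota_2)$ if only~$v$ is ready, and to $(\iota_1,\iota_1)$ if neither is. A pair of the second kind moves to $(\iota_p,\iota_{p+1})$ or to $(\iota_{p+1},\iota_{\min(p+2,C)})$. All these pairs are in~$R$.

Under $\out$, both states move to $\mathsf{stop}$, with weights differing by $1/C$.

\emph{Forced case.} Suppose that an $\eps$-bisimulation~$R$ with $\eps<1$ contains $(\iota_0,\iota_1)$. Let $(x,y)\in R$ with $x\neq\mathsf{stop}$, and let $\sigma\ne\out$. The set~$A$ of $\sigma$-successors of~$x$ has weight~$1$, so $\xi_\sigma(y,R[A])>0$. Hence some $\sigma$-successor of~$x$ is related to some $\sigma$-successor of~$y$.

Now let $p\ge1$. By induction on the forcing set, if~$R$ relates $(0,u)$ and $(p,v)$ for a pair $(u,v)$ in that set, then it relates $(0,u')$ and $(p,v')$ for a ready pair $(u',v')$. Applying $\nxt$, we see that $(\iota_0,\iota_p)\in R$ implies $(\iota_0,\iota_{p+1})\in R$ for $1\le p<C$. Thus $(\iota_0,\iota_C)\in R$. Under $\out$, these states have total weights~$1$ and~$0$, contradicting $\eps<1$.
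\end{proof}

The board~$U$ occurs only once in the system. We can therefore make it $C$ times as large as~$V$, so that a gap of~$C$ costs only a factor of~$C$ in the lower bound.

\begin{thm}[Time versus accuracy]\label{thm:threshold}
For every rational $\gamma\in[0,1)$, there is a constant~$c$ such that no deterministic algorithm running in time $O(N^{2-\gamma}/\log^cN)$ approximates~$d$ within a factor of $O(N^\gamma)$. This holds for labelled Markov chains and for fuzzy transition systems, even with four letters and at most two transitions per state and letter.
\end{thm}
\begin{proof}
Put $k=2-\gamma$. By~\eqref{eq:hierarchy}, choose $L\in\TIME(n^k)\setminus\TIME(n^k/\log^3n)$. For some constant~$e$, Proposition~\ref{prop:split} turns an input of length~$n$ into a split game with $|U|=O(n\log^en)$ and $|V|=O(n^{1-\gamma}\log^en)$. Choose an integer~$a$ with $a>(a+e)\gamma$, and let $C=\Theta(n^\gamma\log^an)$ be a power of two. The system of Definition~\ref{def:line} has size $N=O(n\log^{a+e}n)$ and can be built in time $n\polylog n$. By the choice of~$a$, we have $N^\gamma=o(C)$.

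For large~$n$, an approximation~$v$ of $d(\iota_0,\iota_1)$ within a factor of $O(N^\gamma)$ thus decides~$L$: by Lemma~\ref{lem:gap}, $v>1/C$ iff the game is forced. An algorithm as in the statement, with $c\ge k(a+e)+3$, would therefore decide~$L$ in time $O(n^k/\log^3n)$, a contradiction.
\end{proof}

\begin{cor}\label{cor:tight}
Let $\delta>0$. No deterministic algorithm approximates~$d$ within a factor of $N^{1-\delta}$ in time $N^{1+o(1)}$, or within a factor of $N^{o(1)}$ in time $O(N^{2-\delta})$.
\end{cor}

The first bound is matched by Theorem~\ref{thm:alg}. The second is matched on systems of bounded out-degree, which include the hard instances. On such systems, one computes the greatest $\eps$-bisimulation in time $O(N^2)$ by deleting pairs that violate~\eqref{eq:test}, re-examining a pair only when a pair of its successors has been deleted. Binary search then yields the exact distance.

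The lower bound of Theorem~\ref{thm:threshold} applies equally to any algorithm that must either produce an $\eps$-distinguishing formula or report that the distance is at most $N^\gamma\eps$. Taking $\eps=1/C$, such an algorithm tells the two cases of Lemma~\ref{lem:gap} apart.

\begin{rem}[Unlabelled Markov chains]
Theorem~\ref{thm:threshold} also holds for Markov chains with a single letter and out-degree at most four. Let each state $x\ne\mathsf{stop}$ move with probability~$\frac14$ to each of four new states $[x,\sigma]$. Let $[x,\sigma]$ have the subdistribution $c_\sigma\,\xi_\sigma(x,-)$, where $c_\sigma=1,\frac34,\frac12,\frac14$ for $\sigma=0,1,\nxt,\out$, respectively. In the safe case, adding to~$R$ the pairs $([x,\sigma],[y,\sigma])$ for $(x,y)\in R$ gives a $\frac1{4C}$-bisimulation.

In the forced case, consider an $\eps$-bisimulation with $\eps<\frac14$. If it relates old states $x,y\ne\mathsf{stop}$, then it relates each $[x,\sigma]$ to some $[y,\sigma']$. Comparing total masses gives $\sigma'=\sigma$. The proof of Lemma~\ref{lem:gap} then leads to related states of total masses $\frac14$ and~$0$, a contradiction. So the distance is at least~$\frac14$, and the gap is again~$C$.
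\end{rem}

\section{Lower Bounds for Kantorovich Distance}

The line in Definition~\ref{def:line} pays for each intermediate point with a copy of a board. For Kantorovich distance, probabilistic mixtures provide intermediate points at no cost, and the gap becomes exponential. We arrange that each round causes a tiny discrepancy. If the game is safe, the two runs can be merged with constant probability in each round. If it is forced, they can never be merged, and the discrepancies accumulate.

\begin{thm}[Inapproximability of Kantorovich distance]\label{thm:kant}
There is a constant~$c$ such that no deterministic algorithm running in time $O(N^2/\log^cN)$ distinguishes $\dK(x,y)\le2^{-N/14}$ from $\dK(x,y)=1$. This holds even for labelled Markov chains with four letters in which all transitions have probability $\frac12$ or~$1$.
\end{thm}
\begin{proof}
Take a split game and put $\ell=|U|+|V|$, where we may assume $\ell\ge3$. We define a labelled Markov chain on $U\cup V\cup\{a_0,\dots,a_\ell,b_0,\dots,b_\ell\}$ with only the following transitions.
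\begin{itemize}
\item Under $\sigma\in\{0,1\}$, a state $s\in U\cup V$ moves to $\frac12s^{\sigma,0}+\frac12s^{\sigma,1}$.
\item Under $\nxt$, ready states of~$U$ move to $a_0$, ready states of~$V$ move to $b_0$, and all other states of $U\cup V$ move to $\frac12a_0+\frac12b_0$.
\item Under $\out$ and for $j<\ell$, the state $a_j$ moves to $\frac12a_{j+1}+\frac12u_0$, and $b_j$ moves to $\frac12b_{j+1}+\frac12v_0$. The state $b_\ell$ has an $\out$-loop of probability~$1$, while $a_\ell$ is a deadlock.
\end{itemize}
The chain has size $N\le13\ell+3\le14\ell$. Put $\eta=2^{-\ell}\le2^{-N/14}$.

\emph{Safe case.} Let~$S$ witness safety. Define a symmetric function~$r$ by
\[
r(x,x)=0,\qquad r(u,v)=\eta\ \text{ for }(u,v)\in S,\qquad r(a_j,b_j)=\eta+(1-\eta)2^{j-\ell},
\]
with value~$1$ on all other pairs. We check that $\Phi(r)\le r$. This is trivial on the diagonal and where $r=1$, which includes $(a_\ell,b_\ell)$. Letters enabled at neither state cost nothing.

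At $(u,v)\in S$, the letters $0$ and $1$ admit couplings supported in~$S$, of cost~$\eta$. Since the pair is not ready, $\nxt$ admits a coupling of cost at most $\frac12r(a_0,b_0)\le\eta$. At $(a_j,b_j)$ with $j<\ell$, pairing $a_{j+1}$ with $b_{j+1}$ and $u_0$ with $v_0$ costs $\frac12r(a_{j+1},b_{j+1})+\frac12\eta=r(a_j,b_j)$. Hence $\dK(u_0,v_0)\le\eta$.

\emph{Forced case.} Put $D=\dK(a_0,b_0)$ and $E=\dK(u_0,v_0)$. Every ready pair has distance at least~$D$, by the letter $\nxt$. If all four successor pairs under some letter have distance at least~$D$, then every coupling costs at least~$D$. By induction on the forcing set, $E\ge D$.

Next, the pairs $(a_{j+1},v_0)$ and $(u_0,b_{j+1})$ have distance~$1$, since only one of their components enables $\nxt$. For $j<\ell$, we therefore have
\[
\dK(a_j,b_j)\ge\tfrac12\dK(a_{j+1},b_{j+1})+\tfrac12E.
\]
Since $\dK(a_\ell,b_\ell)=1$, this gives $D\ge\eta+(1-\eta)E\ge\eta+(1-\eta)D$. Hence $D=1$, and so $E=1$.

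Finally, apply Proposition~\ref{prop:split} to a language in $\TIME(n^2)\setminus\TIME(n^2/\log^3n)$. The resulting chain has size $n\polylog n$ and is built in time $n\polylog n$. For sufficiently large~$c$, an algorithm as in the statement would decide the language in time $O(n^2/\log^3n)$.
\end{proof}

The theorem rules out every constant additive error below~$\frac12$, and every approximation factor below $2^{N/14}$. Up to the constant in the exponent, this factor is the one that a bisimilarity check provides.

\begin{propn}\label{prop:kant-upper}
Run Algorithm~\ref{alg:refine} with $\eps=0$ on a labelled Markov chain whose probabilities are multiples of~$2^{-w}$. Then $\dK(x,y)=0$ if $x$ and $y$ end in the same block, and $\dK(x,y)\ge2^{-w|X|}$ otherwise. Hence $\dK$ can be approximated within a factor of $2^{wN}$ in quasi-linear time.
\end{propn}
\begin{proof}
States in the same final block assign equal mass to every block under every letter. So the function~$r$ that is~$0$ within blocks and~$1$ elsewhere satisfies $\Phi(r)\le r$.

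Conversely, after~$i$ splits, states in different blocks have distance at least $2^{-wi}$. Indeed, if the $i$-th split separates~$x$ and~$y$ using $(\sigma,B)$, then $\xi_\sigma(x,B)$ and $\xi_\sigma(y,B)$ differ by at least $2^{-w}$. Every coupling thus puts mass at least $2^{-w}$ on pairs with exactly one component in~$B$. By induction, each of these costs at least $2^{-w(i-1)}$.
\end{proof}

\section{Modal Rank under Slack}

We return to an arbitrary functor~$F$ and an arbitrary set~$\Lambda$ of modalities, and show that slack also shortens explanations at factors well below~$N$.

Let $\xi\colon X\to FX$ have~$n$ states. Put $G_0=X\times X$, and let $G_{t+1}$ consist of the pairs that satisfy~\eqref{eq:test} for $R=G_t$, for all modalities and their duals. These relations decrease with~$t$, and they are symmetric because duals are included. The extraction algorithm of \cite[Section~5]{FSWKN26} yields two facts. Every pair outside~$G_t$ has an $\eps$-distinguishing formula of modal rank at most~$t$. And for every~$\delta$, every pair at distance above~$\delta$ has a $\delta$-distinguishing formula with at most $n^2$ modal subformulae.

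We also use Mader's theorem~\cite{Mad72}: a graph with~$n$ vertices and at least $2\kappa n$ edges has a $\kappa$-vertex-connected subgraph.

\begin{thm}\label{thm:rank}
Let $C\ge1$ be an integer. If $d(x,y)>C\eps$, then $(x,y)$ has an $\eps$-distinguishing formula of modal rank $O(n^2/\sqrt C+n)$.
\end{thm}
\begin{proof}
Let $\phi$ be a $C\eps$-distinguishing formula for $(x,y)$ with at most $n^2$ modal subformulae, and put $k=\lceil n/\sqrt C\rceil$. For $0\le j<C$, each subformula~$\psi$ divides~$X$ into
\[
P_j(\psi)=\Sem\psi_{j\eps},\qquad M_j(\psi)=\Sem\psi_{(j+1)\eps}\setminus\Sem\psi_{j\eps},\qquad Q_j(\psi)=X\setminus\Sem\psi_{(j+1)\eps}.
\]
Call $\psi$ \emph{thick at~$j$} if $|M_j(\psi)|>k$. For fixed~$\psi$, the sets $M_j(\psi)$ are disjoint, so~$\psi$ is thick at no more than $n/k$ indices. We can thus fix an index~$j$ at which at most $n^3/(kC)$ modal subformulae are thick. From now on we omit~$j$.

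Let $\tau(\psi)$ be the least~$t$ such that $G_t$ contains no pair in $P(\psi)\times Q(\psi)$. Then $\tau(\top)=\tau(\bot)=0$. A conjunction or disjunction has at most the larger value of its arguments, and $\tau(\lambda_q\psi)\le\tau(\psi)+1$ by~\eqref{eq:test} and monotonicity.

Suppose that $(x,y)\in G_t$. Since $x\in P(\phi)$ and $y\in Q(\phi)$, we have $\tau(\phi)>t$. Hence for each $i=1,\dots,t$, there is a modal subformula $\psi_i$ with $\tau(\psi_i)=i$. Choose an undirected edge $e_i\in G_{i-1}$ between $P(\psi_i)$ and $Q(\psi_i)$. Every edge $e_{i'}$ with $i'>i$ lies in~$G_i$, and so does not join these two sets. In particular, the edges are distinct.

Consider the graph formed by those~$e_i$ for which $\psi_i$ is not thick. Suppose it has a $(k+2)$-connected subgraph, and let $e_i$ be the edge of least index in this subgraph. Deleting the at most~$k$ vertices of $M(\psi_i)$ leaves a $2$-connected graph in which $e_i$ is the only edge between $P(\psi_i)$ and $Q(\psi_i)$. This is impossible. By Mader's theorem,
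\[
t<2(k+2)n+n^3/(kC)=O(n^2/\sqrt C+n).
\]
So $(x,y)$ lies outside $G_t$ for some~$t$ of this order.
\end{proof}

\section{Conclusion}

We have determined the exponent of the best approximation factor for L\'evy-Prokhorov and Hausdorff behavioural distance in deterministic quasi-linear time. Partition refinement up to~$\eps$ achieves the factor~$N$, with distinguishing formulae of linear size, and no algorithm achieves $N^{1-\delta}$. For undiscounted Kantorovich distance, the best factor remains exponential until the running time is almost quadratic. The two kinds of distance thus differ exponentially in how well fast algorithms can approximate them.

Several questions remain open. For $0<\gamma<1$, we have no algorithm matching the bound $N^{2-\gamma}$ of Theorem~\ref{thm:threshold}, although Theorem~\ref{thm:rank} shows that subquadratic modal rank suffices in this range. Our lower bounds concern deterministic algorithms. For randomized ones, the reductions show only that beating the bounds by a polynomial factor would give a polynomial randomized speed-up for every language in $\TIME(n^{2-\gamma})$. Finally, Theorem~\ref{thm:kant} uses both the choice between letters and the absence of discounting, and it would be useful to know whether either is needed.

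\appendix
\section{Additional Details and Omitted Proofs}

\subsection*{Proof of Proposition~\ref{prop:split}}

Put $h=\lceil\log(n+1)\rceil$. Let $z[j]$ be the $j$-th bit of~$z$ for $1\le j\le n$, and~$0$ otherwise. A \emph{register program} has a finite set of control states and one register~$u$ of $W\ge h$ bits, which we also read as a number. Each control state carries one of the following instructions:
\begin{itemize}
\item $\mathsf{accept}$ or $\mathsf{reject}$;
\item $\mathsf{or}(q_0,q_1)$ or $\mathsf{and}(q_0,q_1)$, which branch without changing~$u$;
\item $\mathsf{flip}_i(q')$, which flips bit~$i$ of~$u$ and continues at~$q'$;
\item $\mathsf{test}_i(q_0,q_1)$ or $\mathsf{read}(q_0,q_1)$, which continue at~$q_b$, where~$b$ is bit~$i$ of~$u$ or $z[u\bmod2^h]$, respectively.
\end{itemize}
The \emph{accepted} configurations $(q,u)$ are defined inductively. An $\mathsf{accept}$ configuration is accepted. An $\mathsf{and}$ configuration is accepted if both successors are. An $\mathsf{or}$, $\mathsf{flip}$, $\mathsf{test}$, or $\mathsf{read}$ configuration is accepted if some successor is.

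\begin{lem}\label{lem:program}
Let $k\in(1,2]$ be rational and $L\in\TIME(n^k)$. From~$n$, one can compute in time $\polylog n$ a register program with $2^W\le n^k\polylog n$, and an initial configuration that is accepted iff the input~$z$ belongs to~$L$.
\end{lem}

We prove the lemma below, and first derive the proposition from it. The board~$U$ stores the control state and the low~$h$ bits of the register. The board~$V$ stores the control state and the other $W-h$ bits. Each board \emph{owns} the bits it stores, and~$U$ also owns the input bit. Each board has an absorbing state $\mathsf{dead}$. The ready states are the states $(q,a)$, with~$a$ the stored bits, such that~$q$ carries $\mathsf{accept}$.

Under a letter~$\sigma$, a state $(q,a)$ moves as follows. The coin matters only in the last case.
\begin{itemize}
\item For $\mathsf{accept}$ and $\mathsf{reject}$, it stays.
\item For $\mathsf{or}(q_0,q_1)$, it moves to $(q_\sigma,a)$.
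\item For $\mathsf{flip}_i(q')$, it moves to~$q'$, and the owner of bit~$i$ flips that bit.
\item For $\mathsf{test}$ and $\mathsf{read}$, it moves to $(q_\sigma,a)$, except that the owner of the inspected bit dies if this bit differs from~$\sigma$.
\item For $\mathsf{and}(q_0,q_1)$, it moves to $(q,a,b)$, where~$b$ is the coin. Under the following letter $\sigma_1$, it moves to $(q,a,b,\sigma_1)$, except that on~$U$ it dies if $\sigma_1\ne b$. Under the letter $\sigma_2$ after that, it moves to $(q_{\sigma_1\oplus\sigma_2},a)$, except that on~$V$ it dies if $\sigma_2\ne b$.
\end{itemize}
The boards have the required sizes and can be built in time $n\polylog n$.

Let~$u$ be the register value with parts~$a$ and~$a'$. The pair $((q,a),(q,a'))$ \emph{represents} the configuration $(q,u)$. For an $\mathsf{and}$ state~$q$, the pairs $((q,a,b),(q,a',b'))$ and $((q,a,b,b),(q,a',b',b))$ represent $(q_{b\oplus b'},u)$. We let $(u_0,v_0)$ represent the initial configuration.

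By induction on acceptance, $((q,a),(q,a'))$ is in the forcing set whenever $(q,u)$ is accepted. Spoiler chooses an accepted successor at $\mathsf{or}$ and announces all inspected bits and coins correctly. At $\mathsf{and}$, all four outcomes of the coins lead to accepted configurations. So the game is forced if $z\in L$.

If $z\notin L$, let~$S$ consist of all pairs with a dead component and all pairs representing a configuration that is not accepted. It contains $(u_0,v_0)$ and no ready pair. At an $\mathsf{and}$ configuration that is not accepted, choose~$c$ such that $(q_c,u)$ is not accepted. In all other cases, every letter either kills a token or leads to a pair that again represents a configuration that is not accepted. So the game is safe. \qed

\subsection*{Proof of Lemma~\ref{lem:program}}

The first two steps follow the ideas of~\cite{HKO23,Hea23}.

\paragraph*{Step 1: Reading each record once.}
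Let a machine with word length $w=O(\log n)$ decide~$L$ in time $O(n^k)$. We express its run as a sequence of \emph{records} $c_0,\dots,c_{T-1}$ of $O(\log n)$ bits each, where $T=2^{H-1}=O(n^k\log n)$ and $T>n$. We put $c_a=0$ for $T\le a<2^H$. The sequence obeys
\[
a_t=\mathsf{addr}(c_t),\qquad c_{t+1}=\mathsf{step}(c_t,\,c_{a_t},\,z[(t+1)\bmod2^h]),
\]
where $c_0$ and the circuits $\mathsf{addr}$ and $\mathsf{step}$ are computable in time $\polylog n$. We ensure three properties:
\begin{itemize}
\item for each~$t$, either $a_t\le t$ or $a_t=T+t$;
\item the addresses $a_0,\dots,a_{T-1}$ are pairwise distinct;
\item the first bit of $c_{T-1}$ is~$1$ iff $z\in L$.
\end{itemize}

Each record contains its own index and the current control state and registers of the simulation. A step that needs no earlier record uses the dummy address $T+t$. The records $c_1,\dots,c_n$ store the input bits. They are then requested once each, to copy the input into the simulated memory.

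This memory is a binary trie of depth~$w$. Its nodes are records, each holding two child pointers and a data word, and a null pointer stands for a subtree of zeros. To access a memory cell, we walk from the root to its leaf. At each node, we request the old record, using the dummy address for a null pointer, and write a replacement into the new record. In the replacement, the pointer along the path is set to the index of the next record to be written. At the leaf, we read or overwrite the data. The first replacement becomes the new root.

A record leaves the trie when it is requested, so no record is requested twice. Each machine step takes $O(w)$ records. After the machine halts, the simulation idles and keeps the answer.

\paragraph*{Step 2: Routing the requests.}
For $t<T$ and $0\le\ell\le H$, let $p_\ell(t)$ be the number formed by the top~$\ell$ of the~$H$ bits of~$a_t$. For $\ell<H$, let $b_\ell(t)$ be the next bit. Put
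\[
\pi_\ell(t)=p_\ell(t)\,2^{H-\ell}+|\{s<t\mid p_\ell(s)=p_\ell(t)\}|.
\]
Since the addresses are distinct, the second summand is less than $2^{H-\ell}$. So each $\pi_\ell$ is injective, with $\pi_0(t)=t$ and $\pi_H(t)=a_t$.

We use a register of $W=H+1$ bits and call its top bit the \emph{lane}. We transform $\pi_\ell(t)$ into $\pi_{\ell+1}(t)$ by $H+2$ writes of one bit each. First set the lane to $b_\ell(t)$. Then overwrite bits $0,\dots,H-1$ in this order with those of $\pi_{\ell+1}(t)$. Finally, reset the lane to~$0$. Let $\rho_{\ell,j}(t)$ be the register value after~$j$ writes.

We claim that each $\rho_{\ell,j}$ is injective. This is clear for $j=0$ and $j=H+2$. Otherwise put $i=j-1$, and suppose that $\rho_{\ell,j}(s)=\rho_{\ell,j}(t)$ with $s<t$. The lane and the top~$\ell$ of the other bits show that $p_{\ell+1}(s)=p_{\ell+1}(t)$. Counting the requests in $[s,t)$ that share this prefix, and those that share its first~$\ell$ bits, gives
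\[
0<\pi_{\ell+1}(t)-\pi_{\ell+1}(s)\le\pi_\ell(t)-\pi_\ell(s).
\]
Agreement in bits $i,\dots,H-1$ makes the right-hand difference less than $2^i$. Agreement in the bits below~$i$ makes the left-hand difference divisible by $2^i$. This is a contradiction.

\paragraph*{Step 3: Local rules.}
A \emph{cell} is a pair of a \emph{kind} and a register value. We assign \emph{intended values} to the following cells, for $t<T$ and $a<2^H$:
\[
\begin{array}{ll}
(\Rec,a)\mapsto c_a, & (\Fwd_{\ell,j},\rho_{\ell,j}(t))\mapsto(a_t,k_0,k_1),\\[2pt]
(\Req_\ell,\pi_\ell(t))\mapsto a_t,\quad & (\Back_{\ell,j},\rho_{\ell,j}(t))\mapsto c_{a_t}.
\end{array}
\]
Here $k_b=|\{s<t\mid p_\ell(s)=p_\ell(t),\ b_\ell(s)=b\}|$. We identify $\Back_{\ell,H+2}$ with $\Back_{\ell+1,0}$, which also defines $\Back_{H,0}$. By Step~2, the assignment is well defined.

The \emph{packet} $(a_t,k_0,k_1)$ determines $b_\ell(t)$ and $\pi_{\ell+1}(t)$. So a small circuit $m_{\ell,j}$ computes $\rho_{\ell,j+1}(t)$ from the packet and $\rho_{\ell,j}(t)$. It changes at most one bit, whose position depends only on~$j$. Consider the following rules for giving values to cells.
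\begin{enumerate}
\item $(\Rec,0)$ gets $c_0$, and $(\Rec,u)$ gets~$0$ for $T\le u<2^H$. For $0<u<T$, if $(\Rec,u-1)$ has value~$c$ and $(\Back_{0,0},u-1)$ has value~$c'$, then $(\Rec,u)$ gets $\mathsf{step}(c,c',z[u\bmod2^h])$.
\item For $u<T$, if $(\Rec,u)$ has value~$c$, then $(\Req_0,u)$ gets $\mathsf{addr}(c)$. If $(\Fwd_{\ell,H+2},u)$ has a packet, then $(\Req_{\ell+1},u)$ gets its first component.
\item Let $\ell<H$, and let $(\Req_\ell,u)$ have value~$a$. If $2^{H-\ell}$ divides~$u$, then $(\Fwd_{\ell,0},u)$ gets $(a,0,0)$. Otherwise, if $(\Fwd_{\ell,0},u-1)$ has value $(a',k_0,k_1)$, then $(\Fwd_{\ell,0},u)$ gets $(a,k_0,k_1)$ with $k_b$ increased by one, where~$b$ is the $(\ell+1)$-st bit of~$a'$ from the top.
\item If $(\Fwd_{\ell,j},u')$ has packet~$v$ and $m_{\ell,j}(v,u')=u$, then $(\Fwd_{\ell,j+1},u)$ gets~$v$.
\item If $(\Req_H,u)$ has a value and $(\Rec,u)$ has value~$c$, then $(\Back_{H,0},u)$ gets~$c$. If $(\Fwd_{\ell,j},u)$ has packet~$v$ and $(\Back_{\ell,j+1},m_{\ell,j}(v,u))$ has value~$c$, then $(\Back_{\ell,j},u)$ gets~$c$.
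\end{enumerate}

The rules are \emph{sound}: from intended values they derive only intended values. For the third rule, note that if $u=\pi_\ell(t)$ is not divisible by $2^{H-\ell}$, then $u-1=\pi_\ell(s)$ for the last $s<t$ with $p_\ell(s)=p_\ell(t)$. The other cases are immediate from the definitions.

The rules are also \emph{complete}: they derive every intended value. We use induction on~$t$. Suppose that $c_0,\dots,c_t$ and all cells of earlier requests have been derived. Rules~2 to~4 carry request~$t$ forward to $(\Req_H,a_t)$. The cell $(\Rec,a_t)$ has been derived, since $a_t\le t$ or $a_t\ge T$. Rule~5 carries its value back to $(\Back_{0,0},t)$. If $t+1<T$, Rule~1 then yields $c_{t+1}$.

Split each rule involving $m_{\ell,j}$ into two, according to whether the bit changes. We obtain $\polylog n$ kinds and rules. Each rule for a cell at~$u$ has at most two premises, located at~$u$, at $u-1$, or at~$u$ with one fixed bit flipped. A NAND circuit of size $\polylog n$ computes from~$u$, $z[u\bmod2^h]$, and the values of the premises whether the rule applies, and which value it gives.

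\paragraph*{Step 4: The program.}
We introduce control states $\Val(\kappa,i,b)$, asserting that bit~$i$ of the cell of kind~$\kappa$ at the current register value is~$b$. For each rule~$R$ and each gate~$g$ of its circuit, we introduce states $\Gate(R,g,b)$, asserting that~$g$ evaluates to~$b$. Moving the register to a premise takes $O(W)$ auxiliary $\mathsf{test}$ and $\mathsf{flip}$ states.

The state $\Val(\kappa,i,b)$ is the disjunction, over the rules~$R$ for~$\kappa$, of the conjunction of three conditions:
\begin{itemize}
\item each premise has a value, checked by moving there and taking the disjunction of $\Val(\kappa',1,0)$ and $\Val(\kappa',1,1)$, where~$\kappa'$ is the kind of the premise;
\item the gate expressing applicability evaluates to~$1$;
\item the $i$-th output gate evaluates to~$b$.
\end{itemize}
A NAND gate evaluates to~$1$ if one of its inputs evaluates to~$0$, and to~$0$ if both evaluate to~$1$. Circuit inputs taken from~$u$ or~$z$ are checked by $\mathsf{test}$ or $\mathsf{read}$. An input taken from a premise is checked by moving there and continuing at the corresponding $\Val$ state.

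We claim that $(\Val(\kappa,i,b),u)$ is accepted iff $(\kappa,u)$ has an intended value whose $i$-th bit is~$b$. `If' follows by induction on derivations, using completeness. For `only if', we use induction on acceptance. The premises of the chosen rule have intended values, and every premise bit used in the acceptance is the correct bit of this unique value. So all gate assertions used are true. Hence the rule applies and gives a value with $i$-th bit~$b$, and this value is the intended one by soundness.

The program has $\polylog n$ control states and can be constructed in time $\polylog n$. We have $W\ge h$ and $2^W=4T\le n^k\polylog n$. The configuration $(\Val(\Rec,1,1),T-1)$ is accepted iff $z\in L$. \qed

\end{document}
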